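# Rigidity of Self-Duality for Consistent Markov Processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which equilibria are compatible with polynomial self-duality in conservative particle systems with local interactions, on the lattice and in the continuum. We consider reversible jump processes of finite range whose allowed moves are non-degenerate and translation invariant. Any number of particles may jump at once, and no product form is assumed for the rates, the equilibrium or the duality function. We prove that if the moment equations close, then the equilibrium is a Poisson or Pascal point process conditioned on the particle number. Consequently the generator has a Heisenberg or $su(1,1)$ symmetry, and the orthogonal intertwiners are of Charlier or Meixner type. For smooth, elliptic, translation invariant diffusions of finite range on a torus, only the Poisson case occurs, and the interaction must be incompressible.

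## 1 Introduction

Self-duality reduces the $n$-th moments of an interacting particle system to the motion of $n$ particles. It underlies much of what is known about independent random walkers, the symmetric exclusion and inclusion processes, and the Kipnis–Marchioro–Presutti (KMP) model. These models have Poisson, binomial or negative binomial product equilibria, and their dualities come from a hidden Lie algebra symmetry [7].

A more general mechanism is *consistency*: the dynamics commutes with the removal of a random particle. Carinci, Giardinà and Redig [3] showed that, for reversible lattice systems, consistency is equivalent to a self-duality. Floreani, Jansen, Redig and Wagner [4] extended the theory to general state spaces and obtained orthogonal polynomial intertwiners for an arbitrary reversible measure with finite moments. Their examples, and the later developments [5, 12], nevertheless return to the classical equilibria. This raises the question whether any local self-dual system has an equilibrium with spatial interactions.

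Earlier classifications assume the structure that is in question. Redig and Sau [11] assume factorized rates and a factorized duality function. The characterization in [3] concerns single-particle jumps whose rates depend on two sites. Franceschini, Gonçalves, Hayashi and Sasada [6] allow real-valued spins and need closure only up to degree two, but assume nearest-neighbour dynamics with product invariant measures. A related result in population genetics, due to Li, Shiga and Yao [9], says that a reversible Fleming–Viot process has parent-independent mutation. There the form of the generator is given.

We prove that locality itself forces the classical structure. Theorem 3.2 treats jump processes in any dimension, with possibly disordered rates and simultaneous jumps of arbitrarily many particles. It is a converse to the algebraic approach to duality: in this class, closed moment equations always come from one of the known symmetries. Theorem 5.1 is the counterpart for smooth interacting diffusions. Diffusions with singular interactions, such as sticky Brownian motions, are not covered.

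For jump processes we first show that the range of the two-particle motion controls all jumps and all rates. We then use the widest jumps to shrink the interaction range of the equilibrium to zero. The short last step is a form of Johnson's sufficientness argument [13], which Rafler and Zessin [10] adapted to point processes. For diffusions we transport the de Finetti measure of the equilibrium by flows, in the spirit of Handa's link between reversibility and quasi-invariance [8].

Section 2 explains the problem on a finite set. Section 3 states and proves the theorem for jump processes. Section 4 gives examples and counterexamples, and Section 5 treats diffusions. Appendix A contains the facts about null sets that we use.

## 2 Self-Duality and Prediction Rules on a Finite Set

This section is motivation and is not needed for the proofs. Consider a conservative process on a finite set that is irreducible and reversible, with law $\rho_n$, for each particle number $n$. By [3, Theorem 4.1], it is consistent if and only if it is self-dual with duality function

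$$D(\xi,\eta)=\frac1{\rho_{|\xi|}(\xi)}\prod_x\binom{\eta(x)}{\xi(x)}.$$

To classify these dualities we must therefore classify the laws $\rho_n$. Removing a random particle maps $\rho_{n+1}$ to $\rho_n$, so these laws are encoded by the *prediction rule*

$$p(\eta,z)=\frac{\eta(z)+1}{n+1}\,\frac{\rho_{n+1}(\eta+\delta_z)}{\rho_n(\eta)},\qquad |\eta|=n.$$

Suppose that a jump $\eta\to\eta'$ leaves the site $z$ unchanged, and that an extra particle at $z$ affects neither its rate nor the reverse rate. Detailed balance then gives $p(\eta,z)=p(\eta',z)$. If there are enough such jumps, $p(\eta,z)$ depends only on $\eta(z)$ and $n$, which is Johnson's postulate. The difficulty is that a general finite-range rate may depend on every particle near the jump.

## 3 Rigidity for Jump Processes

### 3.1 Setting and Consistent Jump Processes

Let $E$ be $(\mathbb Z/N\mathbb Z)^d$ (the lattice) or $(\mathbb R/N\mathbb Z)^d$ (the continuum), where $N=\infty$ stands for $\mathbb Z^d$ or $\mathbb R^d$. Let $m$ be the counting or Lebesgue measure and $|x-y|$ the Euclidean distance on $E$. Differences of points at distance less than $N/2$ are regarded as vectors in $\mathbb R^d$.

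Let $\mathbf N_n$ be the space of configurations $\eta=\delta_{x_1}+\dots+\delta_{x_n}$. We write $|\eta|=n$, $\eta(x)=\eta(\{x\})$, and $\eta_A$ for the restriction to $A$. Sums over particles or subconfigurations count multiplicities. All sets and functions are measurable. We consider generators

$$LF(\eta)=\int\Delta F\;Q(\eta,d\eta'),\qquad \Delta F:=F(\eta')-F(\eta),$$

where $Q(\eta,\cdot)$ is carried by $\mathbf N_{|\eta|}\setminus\{\eta\}$ and its total mass is bounded on each $\mathbf N_n$. The one-particle kernel is denoted by $q(x,dy)$. "Can jump" means "jumps with positive rate". A jump *touches* $x$ if $\eta'(x)\ne\eta(x)$, and it touches a set if it touches one of its points.

The process is *consistent* if $L$ commutes with the lowering operator $\mathcal AF(\eta)=\int F(\eta-\delta_x)\,\eta(dx)$. For bounded $f$ on $\mathbf N_k$ put

$$J_kf(\eta)=\sum_{\xi\subset\eta,\ |\xi|=k}f(\xi).$$

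Let $\mathcal P_k$, the polynomials of degree at most $k$, be the span of the functions $J_jf$ with $j\le k$. Then $\mathcal P_k\mathcal P_l\subset\mathcal P_{k+l}$, and inclusion–exclusion gives

$$P(\eta)=\sum_{\xi\subset\eta,\ |\xi|\le k}\ \sum_{\zeta\subset\xi}(-1)^{|\xi|-|\zeta|}P(\zeta),\qquad P\in\mathcal P_k.\tag{3.1}$$

**Lemma 3.1.** *Consistency is equivalent to the intertwining relations*

$$LJ_kf=J_kLf\qquad\text{for all }k,f,\tag{3.2}$$

*and also to closure of the moment equations, that is, $L\mathcal P_k\subset\mathcal P_k$ for all $k$.*

*Proof.* The first equivalence is from [4, Section 3.2]. It holds because $J_kf=\mathcal A^{n-k}f/(n-k)!$ on $\mathbf N_n$. Clearly (3.2) implies closure. Conversely, under closure, $LJ_kf-J_kLf$ lies in $\mathcal P_k$ and vanishes on $\mathbf N_0,\dots,\mathbf N_k$, so it is zero by (3.1). ∎

We use two consequences of (3.2) repeatedly. First, for $F,G\in\mathcal P_1$,

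$$\Gamma(F,G)(\eta):=\int\Delta F\,\Delta G\;Q(\eta,d\eta')=\big(L(FG)-FLG-GLF\big)(\eta)$$

defines an element of $\mathcal P_2$. Second, taking $f=\mathbf 1_{\mathscr S}$ gives the following.

**Arrival rule.** *Let $\mathscr S\subset\mathbf N_k$ contain no subconfiguration of $\eta$. Then $\eta$ can jump to a configuration with a subconfiguration in $\mathscr S$ if and only if some subconfiguration of $\eta$ can jump into $\mathscr S$.*

In particular, an empty region $A$ can become occupied if and only if $q(x,A)>0$ for some particle $x$ of $\eta$.

### 3.2 The Classification Theorem

**Assumption 1.** There is an integer $R\ge1$ with $N\ge12R$ such that the following hold.

1. *Finite range.* If $|\eta|\le2$, then $Q(\eta,\cdot)$-almost every jump touches a set of diameter at most $R$.
2. *Homogeneous moves.* If $|\eta|\le2$ and $\tau$ is a translation, then $Q(\tau\eta,\cdot)$ and the image of $Q(\eta,\cdot)$ under $\tau$ have the same null sets.
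3. *Non-degeneracy.* We have $q(x,\cdot)\ll m$ for all $x$. Moreover, for all $\eta$, $x$ and $A\subset\{y:|y-x|\le1\}$ with $m(A)>0$, the process can pass from $\eta+\delta_x$ to $\{\eta+\delta_y:y\in A\}$ with positive probability, by jumps touching only points within distance $R$ of $x$.

**Assumption 2.** Each $\mathbf N_n$ carries a reversible probability measure $\rho_n$. That is, the flux $\nu_n(d\eta,d\eta')=\rho_n(d\eta)Q(\eta,d\eta')$ is symmetric.

Note that Assumption 1(2) concerns only which moves are possible, not their rates.

**Theorem 3.2 (Rigidity).** *Let Assumptions 1 and 2 hold, and suppose that the process is consistent or, equivalently, that its moment equations close. Then there are a probability measure $\alpha$, equivalent to $m$, and a constant $b\ge0$ with the following properties.*

*(i) The measure $\rho_n$ is the law of a point process conditioned to have $n$ points. It is the Poisson process with intensity $\alpha$ if $b=0$, and the Pascal (negative binomial) process with shape measure $\alpha/b$ if $b>0$.*

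*(ii) The generator commutes, $\rho_n$-almost everywhere for every $n$, with the raising operator*

$$\mathcal A^\dagger F(\eta)=\int F(\eta+\delta_x)\,(\alpha+b\eta)(dx).$$

*Moreover $[\mathcal A^\dagger,\mathcal A]=1+2b|\eta|$. Thus $L$ has a Heisenberg symmetry if $b=0$ and an $su(1,1)$ symmetry if $b>0$.*

*(iii) On the lattice, the process is self-dual with the factorized duality function*

$$D(\xi,\eta)=\prod_{x\in E}\ \prod_{j=0}^{\xi(x)-1}\frac{\eta(x)-j}{\alpha(\{x\})+bj}.$$

By [4, Sections 4.2 and 5.2], the orthogonal intertwiners for the laws in (i) are the generalized Charlier and Meixner polynomials.

The hypotheses of the theorem are in force for the rest of this section. "Almost every" (a.e.) refers to the measures $\rho_n$ for configurations and to $\nu_n$ for jumps. A statement about a pair $(\eta,x)$ holds a.e. if it holds for a.e. configuration and every way of writing it as $\eta+\delta_x$. The next lemma is proved in Appendix A.

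**Lemma 3.3.**

*(a) There is a random probability measure $\pi$ on $E$ such that $\delta_{X_1}+\dots+\delta_{X_n}$ has law $\rho_n$ when, given $\pi$, the $X_i$ are independent with law $\pi$.*

*(b) Suppose a property holds for a.e. configuration. Then, for a.e. $\eta$, it holds for all subconfigurations of $\eta$, for $Q(\eta,\cdot)$-a.e. $\eta'$, and for $\eta+\delta_y$ for $m$-a.e. $y$.*

*(c) The law of $X_1$ is equivalent to $m$. Off the diagonal, the law of $(X_1,X_2)$ is absolutely continuous with respect to $m\otimes m$.*

We use (b) without further mention to discard exceptional sets. Let $p(\eta,dx)$ be a version of the conditional law of $X_{n+1}$ given $\sum_{i\le n}\delta_{X_i}=\eta$. If $m(A)>0$, then $p(\eta,A)>0$ a.e.

### 3.3 Screening

Call two disjoint sets $B,U\subset E$ *separated* if almost no jump of the one- and two-particle systems touches both.

**Lemma 3.4.** *If $B$ and $U$ are separated, then almost no jump touches both, for any number of particles.*

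*Proof.* Let $F=\eta(B_1)$ and $G=\eta(U_1)$ with $B_1\subset B$ and $U_1\subset U$. Countably many such sets detect whether $B$ and $U$ are touched, so it suffices to show that $\Delta F\Delta G=0$ for a.e. jump. The polynomial $\Gamma(F,G)$ vanishes a.e. on configurations of at most two particles, and hence a.e. by (3.1).

Suppose that $\Delta F\Delta G\ne0$ with positive flux. Since $\Gamma(F,G)=0$, we have $\Delta F\Delta G>0$ with positive flux. By reversibility, there are $i,j\ge1$ with positive flux from $\{F<i,\,G<j\}$ to $\{F=i,\,G=j\}$. By the arrival rule, this also holds in the sector $\mathbf N_{i+j}$.

Reversing these jumps, we find a set of positive measure of configurations $\zeta\in\mathbf N_{i+j}$, with $F(\zeta)=i$ and $G(\zeta)=j$, from which both counts can decrease together. As $\Gamma(F,G)(\zeta)=0$, one of the counts can also increase. By symmetry we may assume that, on a set of positive measure, it is $G$.

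By the arrival rule, some $j+1$ particles of $\zeta$ can then jump to a configuration carried by $U_1$. At least one of these particles lies in $B_1$. Reversing once more, there is positive flux from configurations carried by $U_1$ to configurations charging $B_1$. The arrival rule gives $q(x,B_1)>0$ for a $\rho_1$-positive set of $x\in U_1$, which contradicts separation. ∎

Let $Q_B$ be the restriction of $Q$ to jumps touching $B$.

**Lemma 3.5.** *Let $B,U$ be separated. For a.e. $\eta$, the measure $Q_B(\eta,\cdot)$ is the image of $Q_B(\eta_{U^c},\cdot)$ under addition of $\eta_U$.*

*Proof.* Write $\xi=\eta_{U^c}$ and $\zeta=\eta_U$. Let $F=\eta(B_1)$ with $B_1\subset B$. We have

$$\Gamma(F,F)=L\big(F(F-1)\big)+(1-2F)LF.$$

By (3.2), $LF$ is a sum over particles and $L(F(F-1))$ is a sum over pairs. A term involving a particle in $U$ is a multiple of the rate at which that particle, or that pair, jumps to a configuration carried by $B_1$. This rate vanishes a.e. by separation. Hence $\Gamma(F,F)(\xi+\zeta)=\Gamma(F,F)(\xi)$ a.e.

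Let $f$ be the indicator of a set of $k$-particle configurations carried by $U^c$, and put $\Phi=J_kf$. The function

$$P(\eta):=\int(\Delta F)^2\,\Phi(\eta')\,Q(\eta,d\eta')=\big(L(F^2\Phi)-2F\,L(F\Phi)+F^2L\Phi\big)(\eta)$$

is a polynomial. Let $|\xi|=k$. By Lemma 3.4, the contributing jumps have the form $\xi+\zeta\to\xi'+\zeta$, with $\Phi(\xi'+\zeta)=f(\xi')$. Therefore

$$0\le P(\xi+\zeta)\le\Gamma(F,F)(\xi)\quad\text{a.e.},$$

whatever the size of $\zeta$.

Condition on $\pi$, with $\pi(U)>0$, and on $\xi$. Let $\zeta_j$ consist of $j$ independent points with law $\pi(\cdot\mid U)$. The expectation of any polynomial of $\zeta_j$ is a polynomial in $j$. Thus

$$j\longmapsto\mathbb E\big[(P(\xi+\zeta_j)-P(\xi))^2\,\big|\,\pi,\xi\big]$$

is a bounded polynomial on $\mathbb N_0$ that vanishes at $0$. It therefore vanishes identically, and $P(\xi+\zeta)=P(\xi)$ a.e. Letting $f$ and $B_1$ run through countable generating algebras proves the claim. ∎

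**Proposition 3.6 (Screening).** *Let $B,U$ be separated. For a.e. jump $\eta\to\eta'$ touching $B$, we have $\eta_U=\eta'_U$, and $p(\eta,\cdot)=p(\eta',\cdot)$ on $U$.*

*Proof.* The first assertion is Lemma 3.4. It implies that, for $A\subset U$, the measure

$$\rho_{n+1}(d\xi)\,Q_B(\xi,d\xi')\,\xi_A(dz)$$

is symmetric in $(\xi,\xi')$. By Lemma 3.5, its image under $(\xi,\xi',z)\mapsto(\xi-\delta_z,\xi'-\delta_z)$ is

$$(n+1)\,p(\eta,A)\,\rho_n(d\eta)\,Q_B(\eta,d\eta').$$

This measure and $\rho_n(d\eta)Q_B(\eta,d\eta')$ are both symmetric. Hence $p(\eta,A)=p(\eta',A)$ for a.e. jump touching $B$. ∎

### 3.4 Locality of the Prediction Rule

We first show that, after normalization, the prediction rule has finite range.

**Lemma 3.7.** *There are constants $s_n>0$, with $s_0=1$, such that $\lambda(\eta,\cdot):=s_{|\eta|}\,p(\eta,\cdot)$ satisfies, for a.e. $(\eta,x)$,*

$$\lambda(\eta+\delta_x,\cdot)=\lambda(\eta,\cdot)\quad\text{on }\{z:|z-x|>2R\}.$$

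*Proof.* On the lattice, a *cell* is a site or a pair of neighbouring sites. In the continuum, it is an open ball with rational centre and rational radius at most $1/2$. Let $O=\{(x,z):|x-z|>2R\}$, and take cells with $W\times V\subset O$.

The set of points within distance $R$ of a point of $W$ is separated from $V$. Proposition 3.6 and Assumption 1(3) therefore give, for a.e. $(\eta,x)$ with $x\in W$,

$$p(\eta+\delta_x,\cdot)=p(\eta+\delta_y,\cdot)\ \text{ on }V,\quad\text{for }m\text{-a.e. }y\in W.\tag{3.3}$$

By exchangeability, $M_\eta(dx,dz)=p(\eta,dx)\,p(\eta+\delta_x,dz)$ is symmetric. Apply (3.3) to $(W,V)$ and to $(V,W)$. On $W\times V$, the measure $M_\eta$ then has both the form $p(\eta,dx)\mu(dz)$ and the form $\mu'(dx)p(\eta,dz)$. So it is a multiple of $p(\eta,dx)p(\eta,dz)$ there.

Since $p(\eta,\cdot)$ charges every cell, overlapping rectangles give the same multiple. Chains of such rectangles connect $O$, except when $d=1$ and $N=\infty$, where the symmetry of $M_\eta$ exchanges the two components. Thus, for some $c(\eta)>0$,

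$$p(\eta+\delta_x,\cdot)=c(\eta)\,p(\eta,\cdot)\quad\text{on }\{z:|z-x|>2R\}.$$

In particular, $c(\eta)=p(\eta+\delta_x,V)/p(\eta,V)$ for $m$-a.e. $x\in W$. By (3.3), numerator and denominator are unchanged when a particle of $\eta$ in $W$ is moved to $m$-a.e. point of $W$. Every cell can serve as $W$. Chaining cells and moving the particles one at a time shows that $c$ is a.e. equal to a constant $c_n$ on $\mathbf N_n$. Take $s_n=(c_0\cdots c_{n-1})^{-1}$. ∎

Next we reduce the range to zero. Fix a linear form $\ell$ on $\mathbb R^d$ that is injective on $\mathbb Z^d$. The *width* of a jump of one or two particles is the maximum of $\ell(x-y)$ over touched points $x,y$. Let $D_1$ be its essential supremum under $\nu_1$, and $D$ its essential supremum under $\nu_1+\nu_2$. Then $0<D_1\le D<\infty$. Put

$$\delta=D/2\ \text{ if }D=D_1,\qquad\delta=(D-D_1)/2\ \text{ if }D>D_1.$$

**Lemma 3.8.** *Let $D>D_1$ and $0<\varepsilon<\delta$. There is $\gamma>0$ such that, for every $x$, the following hold for a set of $w$ of positive $m$-measure.*

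- *We have $|w-x|\le2R$ and $\ell(w-x)<-\delta$.*
- *The configuration $\delta_x+\delta_w$ can jump to a configuration carried by $\{y:|y-x|\le2R,\ \ell(y-x)\le-\gamma\}$, while touching a point $a$ with $|a-x|\le R$ and $\ell(a-x)<-D+\varepsilon$.*

*Proof.* Two-particle jumps of width greater than $D-\varepsilon$ have positive flux. By reversibility, so do those among them in which a touched point $x$ with maximal $\ell$ loses a particle. Write the initial configuration as $\delta_x+\delta_w$, and let $a$ be a touched point with minimal $\ell$.

If $a\ne w$, then $a$ is newly occupied. By the arrival rule, $|a-y|\le R$ and $|\ell(a-y)|\le D_1$ for $y=x$ or $y=w$. The choice $y=x$ is impossible because $D-\varepsilon>D_1$. So in all cases $|w-x|\le2R$ and $\ell(w-x)<-D+\varepsilon+D_1<-\delta$. In particular $w\ne x$, and $x$ is vacated.

Every newly occupied point $y$ has $\ell(y-x)\le0$. Equality is excluded on the lattice by the choice of $\ell$, and in the continuum by the arrival rule and $q\ll m$. Hence, for some $\gamma>0$, the jumps described in the statement have positive flux. By Lemma 3.3(c), the admissible pairs $(x,w)$ have positive $m\otimes m$-measure. By Assumption 1(2), they form a translation invariant set. ∎

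**Proposition 3.9.** *For a.e. $(\eta,x)$, we have $\lambda(\eta+\delta_x,\cdot)=\lambda(\eta,\cdot)$ on $E\setminus\{x\}$.*

*Proof.* Choose an origin in $E$, and let $K_r$ be the closed ball of radius $r$ around it. We use Euclidean coordinates on $K_{5R}$. Since $N\ge12R$, points of $K_{5R}$ at distance at most $R$ have the same difference in these coordinates as in $E$. Put

$$U_0=K_R\cap\{\ell\ge0\},\qquad h(\eta)=\lambda(\eta,\cdot)|_{U_0},\qquad Z_t=K_{3R}\cap\{\ell>t\}.$$

Let $(H_t)$ be the statement that $h(\eta)=h(\eta_{Z_t})$ a.e. By Lemma 3.7 it holds for sufficiently negative $t$. We claim that

$$(H_t)\Longrightarrow(H_s)\qquad\text{if }t<s<0,\quad s-t\le\delta,\quad s\notin\ell(\mathbb Z^d).\tag{3.4}$$

Define

$$U=Z_s,\qquad S=Z_t\setminus Z_s,\qquad B=K_{5R}\cap\{\ell\le s-D\}.$$

The set $B$ is disjoint from $Z_t$, and it is separated from $U$ by the definition of $D$. Since $U_0\subset U$, Proposition 3.6 shows that jumps touching $B$ preserve both $\eta_U$ and $h$. We use them to empty the layer $S$.

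Call $\eta$ *bad* if it is carried by $Z_t$ and $h(\eta)\ne h(\eta_U)$. Suppose that $(H_t)$ holds and $(H_s)$ fails. Let $k\ge1$ be minimal such that bad configurations with $\eta(S)=k$ have positive measure, say in $\mathbf N_n$. Then

$$h(\eta')=h(\eta'_U)\quad\text{for a.e. }\eta'\text{ with }\eta'(S)<k.\tag{3.5}$$

Almost surely, the particles in $S$ satisfy $\ell<s$.

*Case 1: $D=D_1$.* By the definition of $D_1$, reversibility and Assumption 1(2), we have $q(x,B)>0$ for every $x\in S$ with $\ell(x)<s$. By the arrival rule, a bad $\eta$ with $\eta(S)=k$ can jump to some $\eta'$ charging $B$. Then $\eta'_U=\eta_U$, so $\eta'(S)<k$. Now (3.5) gives $h(\eta)=h(\eta')=h(\eta_U)$, a contradiction.

*Case 2: $D>D_1$.* The values of $\ell$ on $B$ and on $Z_t$ differ by more than $D-\delta>D_1$. So a single particle cannot jump between these sets. The arrival rule and reversibility give:

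$(*)$ Almost no jump, in either direction, connects a configuration carried by one of the sets $B,Z_t$ with a configuration charging the other.

Let $u\in[t,s)$ be the essential infimum of $\min_{x\in\eta}\ell(x)$ over bad $\eta\in\mathbf N_n$ with $\eta(S)=k$. Take $\varepsilon=(s-u)/2$ and $\gamma$ from Lemma 3.8. With positive measure, such an $\eta$ has all its particles in $\{\ell\ge u\}$ and has a particle $x$ with $\ell(x)<u+\min(\varepsilon,\gamma)$.

Add a particle $w$ as in Lemma 3.8. Since $\ell(w)<s-\delta\le t$, we have $w\notin Z_t$ and $h(\eta+\delta_w)=h(\eta)$. The jumps of $\delta_x+\delta_w$ given by that lemma touch $B$ and leave both particles in $\{\ell<u\}$. To find a similar jump of $\eta+\delta_w$, put

$$G(\xi)=\xi(S\cap\{\ell\ge u\}),\qquad F(\xi)=\begin{cases}\xi(B),&w\notin B,\\-\xi(\{w\}),&w\in B.\end{cases}$$

We make two observations.

(a) *For $\xi\subset\eta$, a jump of $\xi+\delta_w$ touching $B$ does not increase the number of particles in $S$, and hence has $\Delta G\le0$.* Otherwise, as $U$ is untouched, the final configuration would be carried by $Z_t$. Touching $B$ would then require $w\in B$, contrary to $(*)$.

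(b) *For $y\in\eta$, the jumps of $\delta_y+\delta_w$ have $\Delta F\ge0$. Those given by Lemma 3.8 have $\Delta F>0$ and $\Delta G=-1$.* Only the claims on $F$ with $w\in B$ need proof. In that case, a jump that touches $B$ without vacating $w$ would end in a configuration carried by $B$, contrary to $(*)$.

The polynomial $\Gamma(F,G)$ vanishes on all subconfigurations of $\eta$ by $(*)$, and on $\delta_w$ by (a). Therefore (3.1), (a) and (b) yield

$$\Gamma(F,G)(\eta+\delta_w)=\sum_{y\in\eta}\Gamma(F,G)(\delta_y+\delta_w)<0.$$

So $\eta+\delta_w$ can jump to some $\eta'$ with $\Delta F\Delta G\ne0$. This jump touches $B$, and (a) gives $\eta'(S)\le k$ and $G(\eta')<k$. Moreover,

$$h(\eta'_{Z_t})=h(\eta')=h(\eta)\ne h(\eta_U)=h(\eta'_U).$$

If $\eta'(S)<k$, this contradicts (3.5). If $\eta'(S)=k$, then $\eta'_{Z_t}\in\mathbf N_n$ is bad and has a particle in $\{\ell<u\}$, which contradicts the definition of $u$. By Lemma 3.3(b), the configurations so obtained cannot all be exceptional. This proves (3.4).

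Iterating, $(H_s)$ holds for $s<0$ arbitrarily close to $0$. Hence $\lambda(\eta+\delta_x,\cdot)=\lambda(\eta,\cdot)$ on $U_0$ whenever $x\notin K_{3R}$ or $\ell(x)<0$. Finally, let the origin run through a countable dense set, and let $\ell$ run through $d$ linearly independent admissible forms and their negatives. For each $x$, the sets $U_0$ on which we obtain equality cover $E\setminus\{x\}$. ∎

### 3.5 Proof of Theorem 3.2

Put $\alpha=p(0,\cdot)$, which is equivalent to $m$ by Lemma 3.3(c). Removing particles one at a time and using Proposition 3.9, we get a.e.

$$\lambda(\eta,\cdot)=\alpha+\sum_{x\in\operatorname{supp}\eta}g_{\eta(x)}(x)\,\delta_x,\qquad g_k(x):=\lambda(k\delta_x,\{x\})-\alpha(\{x\}).$$

Taking total masses for the subconfiguration $k\delta_x$ gives $g_k(x)=s_k-1=:b_k$. If configurations $k\delta_x$ have positive measure, so do configurations $k\delta_x+\delta_y$ with $y\ne x$. Total masses then give $b_{k+1}=b_k+b_1$. By induction, $b_k=kb$ with $b:=b_1$, for every multiplicity $k$ that occurs. Hence

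$$p(\eta,\cdot)=\frac{\alpha+b\eta}{1+b|\eta|}.\tag{3.6}$$

As $s_n=1+bn>0$ for all $n$, we have $b\ge0$.

Equation (3.6) describes independent sampling if $b=0$ and the Pólya urn [1] if $b>0$. The counts in a finite partition are multinomial or Dirichlet-multinomial, as they are for the conditioned Poisson or Pascal process. This proves (i).

By (3.6),

$$\int G\,\mathcal AF\,d\rho_{n+1}=\frac{n+1}{1+bn}\int F\,\mathcal A^\dagger G\,d\rho_n.$$

Since $L$ is self-adjoint in each sector and commutes with $\mathcal A$, it commutes with $\mathcal A^\dagger$. The commutator in (ii) follows by direct substitution.

Finally, the function in (iii) equals $J_{|\xi|}\mathbf 1_{\{\xi\}}(\eta)/\rho_{|\xi|}(\xi)$, up to a factor depending only on $|\xi|$. So (iii) follows from (3.2) and detailed balance. ∎

## 4 Examples

### 4.1 Systems Covered by the Theorem

On a large lattice torus, the hypotheses hold for independent walkers, the inclusion process, the discrete KMP model and its block versions [2]. The edges, or the translates of a fixed cube, may be updated at arbitrary positive rates. In the continuum, they hold for the generalized inclusion process of [4] when its finite base measure is equivalent to $m$ and $c(x,y)>0$ exactly for $0<|x-y|\le R$.

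Exclusion systems have a restricted state space and are elementary. Suppose that the sites of a finite set have capacities $\kappa_x$ and that a consistent process is irreducible in each sector. Its invariant laws then arise by removing particles at random from the full configuration. They are conditioned binomial product laws, with $p(\eta,x)\propto\kappa_x-\eta(x)$. This is (3.6) with $b<0$.

### 4.2 Necessity of the Assumptions

Each of the following consistent processes on $\mathbb Z/N\mathbb Z$ violates just one hypothesis, and has invariant laws that are not of the form (3.6). Recall that (3.6) makes $\pi$ deterministic or Dirichlet [1].

*Finite range.* At rate one, resample all particles independently from a fresh copy of a random probability vector $\pi$ with positive entries and translation invariant law. This process is reversible for every such law.

*Homogeneous moves.* Let $N$ be even. Let $\sigma_j$ be independent probability vectors on $\{2j,2j+1\}$, equal to $(\frac13,\frac23)$ or $(\frac23,\frac13)$ with equal probability. At rate one for each $j$, resample the particles in $\{2j,\dots,2j+3\}$ from a fresh copy of $\beta\sigma_j+(1-\beta)\sigma_{j+1}$, with $\beta$ uniform on $[0,1]$. These are heat-bath updates for $\pi=\sum_jY_j\sigma_j$, with $Y$ uniform on the simplex. This $\pi$ is not Dirichlet.

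*Non-degeneracy.* Exchange the entire contents of neighbouring sites. Every permutation invariant law is reversible.

*Reversibility.* Resample the particles on each edge from a fresh copy of $(\beta,1-\beta)$, with $\beta$ uniform on $\{\frac13,\frac23\}$. Stationarity at the configuration $n\delta_0$ gives

$$\mathbb E[\pi_0^n]=\mathbb E[\beta^n]\,\mathbb E[(\pi_0+\pi_1)^n]\qquad\text{for all }n.$$

Under (3.6), this would force $\beta$ to be constant or beta distributed.

## 5 Consistent Diffusions

### 5.1 Rigidity for Diffusions

Let $E=(\mathbb R/N\mathbb Z)^d$ with $12R\le N<\infty$. For each $n$ let

$$L_n=\sum_{i,j=1}^na_{ij}(x_1,\dots,x_n):\nabla_i\nabla_j+\sum_{i=1}^n\beta_i(x_1,\dots,x_n)\cdot\nabla_i.$$

We assume that the coefficients are smooth, that the block matrix $(a_{ij})$ is symmetric and positive definite, and that $L_n$ commutes with permutations of the particles and translations of $E$. For $n=2$ we assume that $a_{12}(x_1,x_2)=0$ when $|x_1-x_2|\ge R$.

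**Theorem 5.1.** *The unlabelled process is consistent and reversible in every sector if and only if*

$$\beta_i=0,\qquad a_{ii}=\Sigma,\qquad a_{ij}=C(x_i-x_j)\quad(i\ne j),\tag{5.1}$$

*where $\Sigma$ is constant, $\Sigma$ and $C$ do not depend on $n$, and the columns of $C$ are divergence-free. The equilibrium then consists of independent uniform points. In dimension one, the particles are independent Brownian motions.*

### 5.2 Proof of Theorem 5.1

The stated conditions clearly give consistency and symmetry with respect to Lebesgue measure. We prove the converse.

**Step 1: Invariant vector fields.** Apply (3.2) to $\sum_if(x_i)$ and $\sum_{i<j}f(x_i)f(x_j)$, with $f$ smooth. At distinct points the derivatives of $f$ can be prescribed freely. Hence $a_{ii}$ and $\beta_i$ are the one-particle coefficients, and $a_{ij}$ is the two-particle coefficient. Translation invariance and one-particle reversibility give (5.1), with $C(-x)=C(x)^{\mathsf T}$.

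By ellipticity, $L_n$ has a unique invariant density $w_n$, which is smooth, positive, symmetric and translation invariant. Detailed balance says that the vector fields

$$V_i^e=\Sigma e\cdot\nabla_i+\sum_{j\ne i}C(x_j-x_i)e\cdot\nabla_j,\qquad e\in\mathbb R^d,$$

preserve $w_n\,dx$. For the unlabelled process this holds first off the diagonals, and then everywhere by continuity. It remains to show that all $w_n$ are constant, since this invariance then makes the columns of $C$ divergence-free. This is immediate if $C=0$, so assume $C\ne0$.

By uniqueness and consistency, $w_n$ is a marginal of $w_{n+1}$. Let $\pi$ be the de Finetti measure and $\mu$ its law. Write $w_2(x,y)=g(x-y)$. As $g$ is smooth, $\mathbb E|\hat\pi(k)|^2$ decays faster than any power of $|k|$. So $\pi$ has a smooth density almost surely. By mollification, $w_n(x_1,\dots,x_n)=\mathbb E\prod_i\pi(x_i)$ at every point.

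**Step 2: Positivity of $\pi$.** Single out a particle at $y$ and follow its field $V^e$, with $e=\Sigma^{-1}h$, for unit time. That particle moves to $y+h$, and all the others are moved by one diffeomorphism $\phi_h$ of $E$. Moment measures determine the law of a random probability measure. Hence $\pi\mapsto(\phi_h)_*\pi$ maps $\pi(y)\mu(d\pi)$ to $\pi(y+h)\mu(d\pi)$. It follows that $\pi(\phi_h^{-1}(y+h))>0$ almost surely on $\{\pi(y)>0\}$.

The derivative of $h\mapsto\phi_h^{-1}(y+h)$ at $0$ is $I-C(0)\Sigma^{-1}$. It is invertible by ellipticity of $L_2$ on the diagonal. So the events $\{\pi(y)>0\}$ agree up to null sets for nearby $y$, and hence for all $y$. Their union over a countable dense set has probability one. Thus $\pi(y)>0$ almost surely, for each $y$.

**Step 3: Flows preserving $\mu$.** Let $T=\operatorname{supp}C$ and $v_y^e(x)=C(x-y)e$. Place two particles at $y,y'$ with $y'-y\notin T$. The Lie bracket of their fields $V^e$ and $V^{e'}$ fixes these two particles and moves each other particle along

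$$u=[v_y^e,v_{y'}^{e'}].$$

A bracket of measure-preserving fields is measure-preserving, so the flow of $u$ preserves $\pi(y)\pi(y')\mu(d\pi)$. Since $u$ vanishes near $y$ and $y'$, this flow does not change $\pi(y)\pi(y')$. By Step 2 we may divide by this factor. Thus the flow preserves $\mu$, and hence $w_1$ and $w_2$. This gives $\operatorname{div}u=0$ and

$$\big(u(x+z)-u(x)\big)\cdot\nabla g(z)=0\qquad\text{for all }x,z.\tag{5.2}$$

**Step 4: Some bracket is non-zero.** Suppose that all these fields $u$ vanish. Regard $T=-T$ as a compact subset of $\mathbb R^d$. Let $x\in T\setminus\{0\}$, let $\ell$ be a linear form with $\ell(x)>0$, and let $a$ minimize $\ell$ on $T$. Then $y'=x-a$ has $\ell(y')>\max_T\ell$, so $y'\notin T$.

The field $v_0^e$ commutes with every $v_{y'}^{e'}$, so its flow preserves their joint support $y'+T$. On this set $\ell$ is minimal at $x$. Therefore $\ell(C(x)e)=0$. This holds for an open set of forms $\ell$, so $C(x)=0$. By continuity $C=0$, a contradiction.

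**Step 5: Conclusion.** Take $u\ne0$. It vanishes on an open set, so $\hat u(k)\ne0$ for some $k\ne0$. Taking Fourier coefficients in $x$ in (5.2) gives $(e^{ik\cdot z}-1)\,\hat u(k)\cdot\nabla g(z)=0$. By continuity, $g$ is constant along all lines in some fixed direction.

On the connected set $\{|z|>R\}$, invariance under the fields $V_1^e$ gives $\nabla g=0$. Every line meets this set, so $g$ is constant. Hence $\hat\pi(k)=0$ almost surely for all $k\ne0$, and every $w_n$ is constant. In dimension one, $C'=0$ and finite range force $C=0$. ∎

## Appendix A: Properties of the Equilibrium Measures

*Proof of Lemma 3.3.* For $\mathscr S\subset\mathbf N_n$, let $\mathscr S^*$ be the set of configurations from which $\mathscr S$ is reached with positive probability. If $\mathscr S$ is null for an invariant measure, so is $\mathscr S^*$. Iterating Assumption 1(3) gives

$$m\{y:\eta+\delta_y\in\mathscr S^*\}>0\quad\Longrightarrow\quad\eta+\delta_x\in\mathscr S^*\text{ for all }x\in E.\tag{A.1}$$

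(a) Applying (A.1) to each particle in turn shows that every set of positive $m^{\otimes n}$-measure is reached from every configuration. So no two invariant probability measures on $\mathbf N_n$ are mutually singular. The positive and negative parts of a difference of invariant measures are invariant, and hence $\rho_n$ is the only invariant law.

By consistency, removing a random particle from $\rho_{n+1}$ gives an invariant law, which must be $\rho_n$. The randomly labelled laws therefore extend to an infinite exchangeable sequence, and de Finetti's theorem applies.

(b) The assertion on subconfigurations follows from (a), and the assertion on jumps from the symmetry of $\nu_n$. If $\rho_{n+1}(\mathscr S)=0$, then $\rho_{n+1}(\mathscr S^*)=0$. By (a) and (A.1), $m\{y:\eta+\delta_y\in\mathscr S\}=0$ for $\rho_n$-a.e. $\eta$.

(c) By (b), $m\ll\rho_1$. The remaining assertions need proof only in the continuum. By the arrival rule and $q\ll m$, an empty $m$-null set almost surely stays empty.

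If $m(A)=0$, the one-particle jumps ending in $A$ have zero flux, and hence so do those starting in $A$. As $q(x,E)>0$ for all $x$, we get $\rho_1(A)=0$.

Now suppose that $(X_1,X_2)$ charges an $m\otimes m$-null set $A$ off the diagonal. Since $\rho_1\ll m$, we may assume that all sections $A_x$ are $m$-null. Let $(x,z)\in A$. By Assumption 1(3), the process can pass from $\delta_x+\delta_z$ to configurations $\delta_x+\delta_y$ with $y\ne z$. Once vacated, the point $x$ would stay empty. So such a transition can occur in a single jump, and then $y\notin A_x$ almost surely. By reversibility, some $\delta_x+\delta_y$ with $y\notin A_x$ can jump to a configuration charging the empty null set $A_x$. This is a contradiction. ∎
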